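\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title{Singular plane curves and link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Hilbert function of the singularities of an arbitrary reduced plane curve. Such bounds were known for cusps, by Bodn\'ar--Celoria--Golla and Borodzik--Hedden--Livingston, and for cusps and double points, by Borodzik--Liu--Zemke; ours are stronger already for cuspidal curves. We then study curves of degree $d$ and positive genus whose only singularity is a cusp of type $(a,b)$. We prove that the bounds decide existence when $a+b\le 3d$, and we find a degree threshold, optimal for infinitely many genera, beyond which $a+b=3d$.
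\end{abstract}

\maketitle

\section{Introduction}

A singular point of a reduced curve $C\subset\CP^2$ is a \emph{cusp} if it has one branch, and $C$ is \emph{cuspidal} if all its singular points are of this kind. Given a cusp, let $R(t)$ count the elements of its semigroup that are smaller than $t$, and write $\Delta_j=(j+1)(j+2)/2$.

Extending work of Borodzik and Livingston~\cite{BL} on rational curves, Bodn\'ar, Celoria and Golla~\cite[Theorem 1.1]{BCG} and, independently, Borodzik, Hedden and Livingston~\cite{BHL} proved that a unicuspidal curve of degree $d$ and genus $g$ satisfies
\begin{equation}\label{e:old}
0\le R(jd+1-2k)+k-\Delta_j\le g\qquad(-1\le j\le d-2,\quad 0\le k\le g).
\end{equation}
The same holds for several cusps, with $R$ the infimum convolution of their counting functions. Borodzik, Liu and Zemke~\cite{BLZ1} later admitted, besides cusps, double points with link $T(2,2n)$.

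We remove all restrictions on the singularities. Let $p_1,\dots,p_n$ be the singular points of $C$ (if there are none, take one smooth point), let $r$ be the total number of branches at these points, and put $\nu=r-n$. For $v\in\Z^r$ write $|v|=\sum v_i$, and let $h(v)$ be the codimension in $\bigoplus_l\cO_{C,p_l}$ of the ideal of germs of order at least $v_i$ on the $i$-th branch, for every $i$. We order $\Z^r$ coordinatewise.

\begin{thm}\label{t:main}
Let $C$ be a reduced plane curve of degree $d$ with $s$ irreducible components, whose geometric genera add up to $g$. Put $\gamma=g+\nu+1-s$, and fix $-1\le j\le d-2$.
\begin{enumerate}
\item There are vectors $v_0\ge v_1\ge\dots\ge v_\gamma$ in $\Z^r$ such that, for all $k$,
\[
|v_k|=jd+1+\nu-2k\qquad\text{and}\qquad h(v_k)+k\le\Delta_j+\gamma .
\]
\item If $C$ is irreducible and $0\le k\le g$, then $h(v)+k\ge\Delta_j$ whenever $|v|=jd+1-2k$.
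\end{enumerate}
\end{thm}

For a cuspidal curve $\nu=0$, $\gamma=g$ and $R(t)=\min_{|v|=t}h(v)$, so we recover~\eqref{e:old}. The fact that the $v_k$ are nested is an additional constraint. It excludes configurations of cusps that satisfy~\eqref{e:old} (Example~\ref{x:nested}), and it yields the inequalities of~\cite{BLZ1} for algebraic curves (Example~\ref{x:double}). Part (2) follows from Clifford's theorem; an algebro-geometric proof of it, for cusps, was asked for in~\cite{BHL}.

We next consider \emph{$(a,b)$-unicuspidal} curves: their only singularity has the topological type of $y^a=x^b$, with $1<a<b$ coprime. Their degree and genus are related by
\begin{equation}\label{e:dg}
(d-1)(d-2)=(a-1)(b-1)+2g.
\end{equation}
When $a+b\le3d$, Theorem~\ref{t:main} has a converse. Let $\phi$ be the golden ratio and $F_l$ the Fibonacci numbers, with $F_{-1}=F_1=1$.

\begin{thm}\label{t:exist}
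Let $1<a<b$ be coprime, and let $d,g\ge1$ satisfy~\eqref{e:dg} and $a+b\le 3d$. The following are equivalent:
\begin{itemize}
\item[(i)] there is an $(a,b)$-unicuspidal curve of degree $d$;
\item[(ii)] the semigroup $\langle a,b\rangle$ satisfies $R(jd+1)\ge\Delta_j$ for $0\le j\le d-2$;
\item[(iii)] $d\ge\phi^2a$, or $\ b/d\le F_{2l+1}/F_{2l-1}\le d/a\ $ for some $l\ge0$.
\end{itemize}
\end{thm}

By~\cite[Theorem 1.2]{BCG}, for fixed $g\ge1$ all curves of large degree have $a+b=3d$. It is noted there that the exceptions have $d=O(g^2)$, and the true order of growth is left open. Put
\[
T(g)=g\left(6g+3+\sqrt{20g^2+20g+1}\right).
\]

\begin{thm}\label{t:degree}
Consider $(a,b)$-unicuspidal curves of degree $d$ and genus $g\ge1$.
\begin{enumerate}
\item If $a+b<3d$, then $d\le T(g)$. Equality is attained whenever $2g+1=F_k$ with $k>1$ coprime to $30$.
\item If $a+b>3d$, then $d\le 96g+103$. For every $g\ge9$ divisible by $3$ there is such a curve with $d=g+1$.
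\end{enumerate}
\end{thm}

\begin{cor}\label{c:class}
Let $1<a<b$ be coprime, and let $d,g\ge1$ satisfy~\eqref{e:dg}. If $a+b=3d$, there is an $(a,b)$-unicuspidal curve of degree $d$. If $d>96g+103$, there is one if and only if $a+b\le3d$ and (iii) holds. If $g\ge10$ and $d>T(g)$, there is one if and only if $a+b=3d$.
\end{cor}

This answers the four questions of~\cite[Section 8]{BCG}. Every coprime solution of the Pell equation of that paper is realised, in every genus, whereas the constructions there need a triangular genus. The growth exponent of the exceptional degrees is $2$ for $a+b<3d$, and $1$ for $a+b>3d$.

\begin{rmk}
We do not classify the curves with $a+b>3d$ and $d\le96g+103$, and we do not claim that $96$ is optimal. We also do not know whether the last assertion of Corollary~\ref{c:class} holds for $2\le g\le9$. It fails for $g=1$, because of the $(9,64)$-unicuspidal curve of degree $24$ in~\cite[Section 8]{BCG}.
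\end{rmk}

\begin{rmk}
Condition (iii) describes the Fibonacci staircase of McDuff and Schlenk~\cite{McSch}. The use of a nodal cubic to study cusps goes back to Orevkov~\cite{Or}; see also~\cite{DHKRS}. McDuff and Siegel~\cite{McSi} constructed \emph{rational} curves with an $(a,b)$ cusp and $a+b=3d$; these have further singular points when the number $g$ in~\eqref{e:dg} is positive.
\end{rmk}

\subsection*{Organisation of the paper}
Section~\ref{s:curves} collects properties of $h$, and Section~\ref{s:top} turns $C$ into a link cobordism. The Floer-theoretic tools are developed in Section~\ref{s:HF} and applied to Theorem~\ref{t:main} in Section~\ref{s:proof}. Section~\ref{s:uni} treats unicuspidal curves, and Section~\ref{s:ex} contains examples, including those of Theorem~\ref{t:degree}.

\section{Plane curves}\label{s:curves}

Let $\delta$ be the sum of the delta invariants of the points $p_l$. The genus formula reads
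\begin{equation}\label{e:delta}
\delta=\tfrac12(d-1)(d-2)-g+s-1 .
\end{equation}
The \emph{Hilbert function} $h$ is the sum of the Hilbert functions of the single points. It satisfies $h(0)=0$, $h(v)\ge|v|-\delta$ and $h(v+e_i)-h(v)\in\{0,1\}$, where $e_i$ is the $i$-th basis vector. Denote coordinatewise minimum and maximum by $\wedge$ and $\vee$. The ideal of $v\vee v'$ is the intersection of the ideals of $v$ and $v'$, and the ideal of $v\wedge v'$ contains their sum. Hence $h$ is \emph{submodular}:
\[
h(v\wedge v')+h(v\vee v')\le h(v)+h(v').
\]
So is the function $w(v)=2h(v)-|v|$.

A \emph{path} in $\Z^r$ is a finite sequence with steps $\pm e_i$; it is \emph{increasing} if all signs are positive. Connected components of subsets of $\Z^r$ are taken with respect to paths. The next lemma uses the uncrossing method familiar from graph searching~\cite{BS}.

\begin{lemma}\label{l:monotone}
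If $u_0,\dots,u_m$ is a path in $Z=\{w\le c\}$, then $Z$ contains an increasing path from a point $\le u_0$ to a point $\ge u_m$.
\end{lemma}

\begin{proof}
We argue by induction on $m$, requiring also that the endpoint $z$ minimise $w$ on the box $[u_m,z]$. For $m=0$ take $z=u_0$.

Suppose that $u_{m+1}=u_m+e_i$, and let $z'=z\vee u_{m+1}$, which is $z$ or $z+e_i$. For $y\in[u_{m+1},z']$ we have $y\vee z=z'$ and $y\wedge z\in[u_m,z]$. Thus $w(z')\le w(y)+w(z)-w(y\wedge z)\le w(y)$. In particular $z'\in Z$, and we extend the path to $z'$.

Suppose that $u_{m+1}=u_m-e_i$, and let $z'$ minimise $w$ on $[u_{m+1},z]$. For each point $y$ of the increasing path, $y\vee z'$ lies in this box, so $w(y\wedge z')\le w(y)$. After deleting repetitions, the points $y\wedge z'$ form the required path.
\end{proof}

\section{Topology}\label{s:top}

We call an oriented surface $\Sigma\subset S^3\times[0,1]$ a \emph{cobordism} from the link $L$ to the link $L'$ if it is bounded by them and each of its components meets both ends. It is a \emph{concordance} if all its components are annuli. A single saddle is a \emph{merge} or a \emph{split}, according as it lowers or raises the number of link components.

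\begin{lemma}\label{l:cob}
There is a cobordism with $s$ components and total genus $g$ from $T(d,d)$ to a connected sum $L_C$ of the links of $p_1,\dots,p_n$. The link $L_C$ has $\nu+1$ components.
\end{lemma}

\begin{proof}
The complement of a thin neighbourhood of a generic line is a ball $B'$, whose boundary meets $C$ in $T(d,d)$. As $C$ is connected, we can join small balls around the $p_l$ into a tree by $n-1$ disjoint arcs on $C\cap B'$. Thickening the arcs gives a ball $B\subset B'$. Its boundary meets $C$ in a connected sum of the local links, with $r-(n-1)$ components. Each arc joins two distinct boundary circles, so cutting along it changes neither the genus nor the number of components. Every component of $C$ meets the line and contains some $p_l$. Hence the part of $C$ between $\de B'$ and $\de B$ is the cobordism we need.
\end{proof}

The following normal form is standard.

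\begin{lemma}\label{l:normal}
Let $\Sigma$ be a cobordism from $L$ to $L'$ with $s$ components and total genus $g$, and let $L'$ have $\ell'$ components. Then $\Sigma$ is isotopic to a composition of concordances, merges and exactly $g+\ell'-s$ splits.
\end{lemma}

\begin{proof}
Put the minima first and the maxima last; the saddles can then be performed in any order. Start with saddles that form a forest joining each minimum to $L$. Together with the minima they make up a concordance. Do the same, upside down, with the maxima of the remaining surface. Only saddles are left. If $L$ has $\ell$ components, the numbers of splits and of merges have difference $\ell'-\ell$ and sum $-\chi(\Sigma)=2g-2s+\ell+\ell'$.
\end{proof}

\section{Heegaard Floer homology}\label{s:HF}

Let $\F=\Z/2\Z$, and let $L\subset S^3$ have $\ell$ components, each with one pair of basepoints. The link Floer complex $\CFL(L)$ is a free complex over $\F[U_1,V_1,\dots,U_\ell,V_\ell]$; see~\cite{OS,Z1}. It has two Maslov gradings $\gr_w$, $\gr_z$ and an Alexander multigrading $A$, with $\gr_w-\gr_z=2|A|$. Let $\cC(L)$ be the complex over $\F[U,V]$ obtained by setting all $U_i=U$ and all $V_i=V$.

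Setting all $V_i=1$ in $\CFL(L)$ gives the Floer complex of $S^3$ with $\ell$ basepoints. This is homotopy equivalent to the Koszul complex with generators $\xi_2,\dots,\xi_\ell$ and $\de\xi_i=U_i+U_1$. Therefore
\[
H_*\big(\cC(L)|_{V=1}\big)=\F[U]\otimes\Lambda^*(\xi_2,\dots,\xi_\ell).
\]
We write $\theta$ for the unit of this algebra, and normalise the Maslov gradings by $\gr_w(\theta)=0$. Then $\theta$ is the only nonzero class with $\gr_w=0$, and the $\xi_i$ span the classes with $\gr_w=-1$. The \emph{bidegree} of an element is $(-\gr_w/2,-\gr_z/2)$, so $U$ and $V$ have bidegrees $(1,0)$ and $(0,1)$. A class in $H_*(\cC(L))$ of bidegree $(\alpha,\beta)$ is \emph{top} if it becomes $U^\alpha\theta$ on setting $V=1$.

\subsection{Cobordisms}
Differentiate the matrix of $\de$ with respect to $U_i$, or $V_i$, and then identify the variables. This gives the basepoint actions $\Phi_i$ and $\Psi_i$ on $\cC(L)$ (compare~\cite{Z1}). They are chain maps of bidegrees $(-\frac12,\frac12)$ and $(\frac12,-\frac12)$, natural under homotopy equivalences of $\CFL(L)$. In the Koszul model $\Phi_i\xi_i=\theta$, and $\Phi_i\xi_k=0$ for $2\le i\ne k$. If a monomial containing $U_i^aV_i^b$ multiplies $y$ in $\de x$, then $A_i(x)-A_i(y)=b-a$. So multiplying each generator by its relative $A_i$-grading modulo $2$ defines a homotopy
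\begin{equation}\label{e:PhiPsi}
U\Phi_i\simeq V\Psi_i .
\end{equation}

Zemke associates an $\F[U,V]$-linear chain map $f\colon\cC(L)\to\cC(L')$ to a cobordism divided into two subsurfaces $\Sigma_w$ and $\Sigma_z$~\cite[Theorem A]{Z1}. We use two of its properties.
\begin{itemize}
\item If $L$ and $L'$ have $\ell$ and $\ell'$ components, then in our normalisation $f$ shifts $\gr_w$ by $\chi(\Sigma_w)-\ell'$ and $\gr_z$ by $\chi(\Sigma_z)-\ell'$~\cite[Theorem 1.4]{Z2}.
\item The map $f|_{V=1}$ is the graph cobordism map of a core of $\Sigma_w$~\cite[Theorem C]{Z1}. Graph maps respect composition, and a union of arcs joining the two ends of $S^3\times[0,1]$ induces an isomorphism~\cite[Theorems B and C]{Z3}. Adding an edge with a free end does not change the map~\cite[Corollary D]{Z1}.
\end{itemize}

\begin{lemma}\label{l:elementary}
A concordance or a merge induces a map $f$ of bidegree $(0,0)$ with $f|_{V=1}(\theta)=\theta$. A split induces a map $f$ of bidegree $(\frac12,\frac12)$ with $(\Phi_if)|_{V=1}(\theta)=\theta$ for some $i$.
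\end{lemma}

\begin{proof}
Divide each annulus into two strips and the pair of pants into two hexagons. The bidegrees follow from the first property. The core of $\Sigma_w$ is a union of arcs and, for a saddle, one Y-shaped graph. For a concordance we are done.

Let $S^+$ and $S^-$ be the maps of the graphs that create and remove one basepoint by means of an edge with a free end; $S^+$ preserves $\gr_w$. For a merge, $f|_{V=1}\circ S^+$ is the map of a union of arcs with one free edge attached. It is thus an isomorphism, and $f|_{V=1}(\theta)=\theta$. For a split, $S^-\circ f|_{V=1}$ is an isomorphism for the same reason. Hence $f|_{V=1}(\theta)$ is a nonzero sum of classes $\xi_i$, and we choose an $i$ that occurs.
\end{proof}

For knots, the next statement is close to Sato's four-genus bound on $\nu^+$-equivalence classes~\cite{Sato}.

\begin{prop}\label{p:chain}
Let $\Sigma$ be as in Lemma~\ref{l:normal}, and put $\gamma=g+\ell'-s$. If $H_*(\cC(L))$ has a top class of bidegree $(\alpha,\beta)$, then $H_*(\cC(L'))$ has top classes $y_0,\dots,y_\gamma$, of bidegrees $(\alpha+\gamma-k,\beta+k)$, with $Vy_k=Uy_{k+1}$.
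\end{prop}

\begin{proof}
We follow the decomposition of Lemma~\ref{l:normal}. Suppose that after $m$ splits we have such classes $y_0,\dots,y_m$, with $m$ in place of $\gamma$. Across a concordance or a merge, replace $y_k$ by $fy_k$. Across a split, take $i$ as in Lemma~\ref{l:elementary} and set
\[
y'_k=\Psi_ify_k\quad(0\le k\le m),\qquad y'_{m+1}=\Phi_ify_m .
\]
These have the right bidegrees, and $Vy'_k=Uy'_{k+1}$ by linearity and~\eqref{e:PhiPsi}. The class $y'_{m+1}$ is top by the choice of $i$, and the relations show that the others are too.
\end{proof}

\subsection{Algebraic links}
Let $L$ be the link of one singular point, with Hilbert function $h$, delta invariant $\delta$ and conductor vector $\mathbf c$, so that $|\mathbf c|=2\delta$. Gorsky and N\'emethi proved that $L$ is an L-space link~\cite{GN2} and that its $H$-function is $A\mapsto h(\mathbf c/2-A)$ (see~\cite{GN1} and~\cite[Section 8]{BG}). Explicitly, $M=H_*(\CFL(L))$ has an $\F$-basis of elements $[v,t]$ with $t\ge h(v)$. The element $[v,t]$ has Alexander grading $\mathbf c/2-v$ and bidegree $(t,t-|v|+\delta)$, and
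\begin{equation}\label{e:module}
U_i[v,t]=[v+e_i,t+1],\qquad V_i[v,t]=[v-e_i,t].
\end{equation}
Borodzik, Liu and Zemke proved that $\CFL(L)$ is homotopy equivalent to a free resolution of $M$~\cite[Theorem 1.2]{BLZ2}. So there is a graded chain map of modules $\CFL(L)\to M$ that induces the identity on homology.

Now let $h$ and $\delta$ refer to all the points $p_l$ together, and define
\[
S(\alpha,\beta)=\{v\in\Z^r:\ h(v)\le\alpha,\ \ h(v)-|v|+\delta\le\beta\}.
\]
Let $\cN$ be the bigraded $\F[U,V]$-module whose part of bidegree $(\alpha,\beta)\in\Z^2$ has as a basis the connected components of $S(\alpha,\beta)$. The variables act through the inclusions of these sets. Let $\sigma\colon\cN\to\F$ be the linear map sending every component to $1$.

\begin{prop}\label{p:eps}
There is a bigraded $\F[U,V]$-linear map $\varepsilon\colon H_*(\cC(L_C))\to\cN$ such that $\sigma\varepsilon(y)=1$ for every top class $y$.
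\end{prop}

\begin{proof}
Suppose first that $n=1$. Send $[v,t]$ to the component of $v$ in $S(t,t-|v|+\delta)$. By~\eqref{e:module} this map $M\to\cN$ turns each $U_i$ into $U$ and each $V_i$ into $V$, since $v$ and $v\pm e_i$ are adjacent. Composing with $\CFL(L)\to M$ gives a chain map $\varepsilon\colon\cC(L)\to\cN$.

In general $\cC(L_C)$ is homotopy equivalent to the tensor product over $\F[U,V]$ of the complexes of the local links~\cite[Section 11]{OS}. A product of connected sets is connected, so the tensor product of the local modules maps to $\cN$. This defines $\varepsilon$.

The map $\sigma\varepsilon$ factors through $\cC(L_C)|_{V=1}$ and is unchanged by multiplication by $U$. It takes the value $1$ on the product $x$ of the local classes $[0,0]$. Thus $x$ is nonzero at $V=1$, and as $\gr_w(x)=0$ it becomes $\theta$. Hence $\sigma\varepsilon(U^\alpha\theta)=1$.
\end{proof}

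\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of (1)]
The link $T(d,d)$ belongs to the ordinary $d$-fold point. Its delta invariant is $d(d-1)/2$, and its Hilbert function equals $\Delta_j$ at $u=(j+1,\dots,j+1)$. The class $[u,\Delta_j]$ has bidegree
\[
(\alpha,\beta)=\big(\Delta_j,\ \Delta_j-(j+1)d+\tfrac12d(d-1)\big).
\]
Its image in $H_*(\cC(T(d,d)))$ is top: by~\eqref{e:module} it agrees with $U^{\Delta_j}[0,0]$ at $V=1$, and $[0,0]$ becomes $\theta$. Lemma~\ref{l:cob} and Proposition~\ref{p:chain} now give top classes $y_0,\dots,y_\gamma$ for $L_C$. Each $\varepsilon(y_k)$ is a sum of an odd number of components of $S_k=S(\alpha+\gamma-k,\beta+k)$.

Put $c=\alpha+\beta+\gamma-\delta$ and $Z=\{w\le c+1\}$. Then $Z$ contains $S_k$ and $S(\alpha+\gamma-k,\beta+k+1)$. Since $V\varepsilon(y_k)=U\varepsilon(y_{k+1})$, all the $\varepsilon(y_k)$ have the same image in the vector space spanned by the components of $Z$. This image is nonzero, because its coefficients add up to $1$. So some component of $Z$ contains a component of $S_0$ and a component of $S_\gamma$.

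Every component of a set $S(\alpha',\beta')$ contains a point with $|v|=\alpha'-\beta'+\delta$. Indeed, if $|v|$ is smaller then $h(v)<\alpha'$, and $v+e_1$ is still in the set. If $|v|$ is larger then $h(v)-|v|+\delta<\beta'$, and $v-e_1$ is still in the set. For $S_k$ this value is, by~\eqref{e:delta},
\[
t_k=\alpha-\beta+\gamma-2k+\delta=jd+1+\nu-2k .
\]
Hence $Z$ contains a path from $\{|v|=t_\gamma\}$ to $\{|v|=t_0\}$. By Lemma~\ref{l:monotone} it contains an increasing path through points $v_\gamma\le\dots\le v_0$ with $|v_k|=t_k$. Finally,
\[
2h(v_k)\le c+1+t_k=2(\Delta_j+\gamma-k)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2)]
The case $k=0$ is the argument of~\cite[Proposition 2]{FLMN}. We may assume $j\ge0$. Let $\widetilde C$ be the normalisation and $P_i\in\widetilde C$ the points corresponding to the branches. Forms of degree $j$ inject into $H^0(\widetilde C,\cO(j))$. Those of order at least $v_i$ on each branch make up a space of dimension at least $\Delta_j-h(v)$. They are sections of $\cO(j)(-\sum v_iP_i)$, which has degree $2k-1$. This bundle has $h^0\le k$: by Clifford's theorem if it is special, and because $2k-g\le k$ otherwise.
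\end{proof}

\begin{rmk}
The constant $\gamma$ in the upper bound cannot be lowered for any curve, since for $j=d-2$ we have $h(v_0)\ge|v_0|-\delta=\Delta_j+\gamma$. The inequality in (2) is strict for $2\le k\le g-2$ when $\widetilde C$ has Clifford index at least $2$, since a bundle of degree $2k-1$ with $h^0=k$ has Clifford index $1$.
\end{rmk}

\section{Unicuspidal curves with one Puiseux pair}\label{s:uni}

In this section $m=3d-a-b$ and $n=d^2-ab$, so that~\eqref{e:dg} becomes
\begin{equation}\label{e:nm}
n=2g-1+m .
\end{equation}
Note that $a<d$ by~\eqref{e:dg}.

\subsection{The proof of Theorem~\ref{t:exist}}
A \emph{Fibonacci triple} consists of positive integers $(p,q,p')$ with $p\le p'$, $p+p'=3q$ and $pp'=q^2+1$. Then $p$ and $p'$ are coprime, $p\le q$, and $p^2+q^2+1=3pq$. The descent $(p,q)\mapsto(3p-q,p)$ shows that these triples are exactly $(F_{2l-1},F_{2l+1},F_{2l+3})$ for $l\ge0$. Consider the condition
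\begin{equation}\label{e:star}
qd\ge\min(p'a,pb)\quad\text{for every Fibonacci triple.}\tag{$\star$}
\end{equation}
The ratios $\rho_l=F_{2l+1}/F_{2l-1}$ increase from $1$ to $\phi^2$. Condition~\eqref{e:star} says that for every $l$ either $d/a\ge\rho_{l+1}$ or $b/d\le\rho_l$. So it is equivalent to (iii). Theorem~\ref{t:main}(2) shows that (i) implies (ii), and the next two propositions complete the proof. In both we assume $m\ge0$ and $g\ge1$, so that $n\ge1$.

\begin{prop}
Condition (ii) implies~\eqref{e:star}.
\end{prop}

\begin{proof}
Suppose that $qd<\min(p'a,pb)$. Squaring gives $q^2d^2<ab(q^2+1)$, so $q^2\le q^2n<ab<d^2$. For $j=d-1$ the inequality in (ii) is automatic, as $R(jd+1)=jd+1-\delta=\Delta_j+g$. Therefore $R(qd+1)\ge\Delta_q$. But if $xa+yb\le qd$ with $x,y\ge0$, then $x/p'+y/p<1$. The number of such lattice points is $\frac12(p+1)(p'+1)-1=\Delta_q-1$, a contradiction.
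\end{proof}

\begin{prop}
Condition~\eqref{e:star} implies (i).
\end{prop}

\begin{proof}
Let $N$ be an irreducible cubic with a node $o$, and take analytic coordinates at $o$ in which $N=\{xy=0\}$. Let $Y\to\CP^2$ be the minimal normal crossings resolution of the germ $y^a=x^b$, with last exceptional curve $E$. Each blowup is centred at a node of the total transform of $N$. Hence the reduced total transform $D$ is a cycle of smooth rational curves, and $D\sim-K_Y$. As $Y\setminus D=\CP^2\setminus N$ is affine, every curve in $Y$ meets $D$.

On each exceptional curve, $x$ and $y$ vanish to coprime orders $p\le p'$. A germ crossing it transversely at a smooth point of $D$ projects to a branch of type $y^p=x^{p'}$. For $E$ these orders are $a$ and $b$.

Let $A=dH-\sum m_i\mathcal E_i$. Here $H$ is the class of a line, the $\mathcal E_i$ are the total transforms of the exceptional curves, and the $m_i$ are the multiplicities of $y^a=x^b$. Then $A$ has degree $1$ on $E$, degree $m$ on the strict transform $\widetilde N$, and degree $0$ on the other components of $D$. Moreover $A^2=n>0$. By Riemann--Roch, $h^0(A)\ge g+m+1$.

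\emph{Step 1: $A$ is nef.} Let $\Gamma$ be an irreducible curve with $A\cdot\Gamma<0$. Then $\Gamma^2<0$ and $\Gamma\not\subset D$, so $D\cdot\Gamma\ge1$. Adjunction forces $\Gamma^2=-1$ and $D\cdot\Gamma=1$. As its square is negative, $\Gamma$ meets an exceptional curve, say with orders $p\le p'$. If its image has degree $q$, then $3q=p+p'$ by B\'ezout's theorem, and $-1=\Gamma^2=q^2-pp'$. Thus $(p,q,p')$ is a Fibonacci triple. For generic $\lambda$, the image meets the germ $y^a=\lambda x^b$ with multiplicity $\min(p'a,pb)$. Hence $A\cdot\Gamma=qd-\min(p'a,pb)$, contradicting~\eqref{e:star}.

\emph{Step 2: some $M\in|A|$ is transverse to $D$.} This step and the next are in the spirit of Harbourne~\cite{Ha}. The components of $D$ on which $A$ has degree $0$ form chains, and on these we choose nowhere vanishing sections. They extend over $E$, and over $\widetilde N$ if $m>0$, with simple zeros away from the nodes. Since $A$ is nef and big, Kawamata--Viehweg vanishing gives $H^1(A-D)=H^1(K_Y+A)=0$. So this section of $A|_D$ extends to $Y$. Its zero divisor $M$ meets $D$ transversely at smooth points, and every component of $M$ meets $D$. Hence $M$ is reduced.

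\emph{Step 3: no singular point $z$ of $M$ is a base point of $|A|$.} As $H^1(\cO_Y)=0$, it suffices to prove that $H^1(M,\cI_z\otimes A)=0$, where $\cI_z\subset\cO_M$ is the ideal of $z$. This group is dual to $\Hom(\cI_z,\cO_M(-D))$. An element of the latter is a rational function $f$ on $M$, regular away from $z$ and vanishing on $M\cap D$, such that $f\cI_z\subset\cO_M$. Since $\cI_z$ is not principal, $f\cI_z\subset\cI_z$, and so $f$ is integral over $\cO_{M,z}$. Then $f$ is regular on the normalisation of $M$ and has a zero on each component, so $f=0$.

By Step 3 and Bertini's theorem, the general member of $|A|$ is smooth. It is connected because $A$ is nef and big. It meets the exceptional locus once, transversely, at a point of $E$ that is smooth on $D$. Its image is an $(a,b)$-unicuspidal curve of degree $d$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:degree}}
We prove the two bounds here; the curves showing their sharpness are in Examples~\ref{x:quadratic} and~\ref{x:linear}.

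\begin{proof}[The case $a+b<3d$]
Since $T(g)>15g$, we may assume that $d>12g$. We have $m\ge1$, so $n\le2gm$ by~\eqref{e:nm}. Condition (iii) holds by Theorem~\ref{t:exist}.

Suppose that $d\ge\phi^2a$. Then both terms on the right of
\[
2g-1=(d^2-3ad+a^2)+(a-1)m
\]
are non-negative. So $a\le2g<d/6$, and the first term exceeds $d^2/2$, which is absurd.

Hence there is a Fibonacci triple with $x:=qd-pb\ge0$ and $y:=pd-qa\ge0$. Using $p^2+q^2+1=3pq$, one checks that
\begin{equation}\label{e:xy}
qn=xd+yb,\qquad pn=yd+xa,\qquad pqm=d+qx+py .
\end{equation}
Together with~\eqref{e:nm}, the last two identities give
\begin{equation}\label{e:gxy}
pq(2g-1)=(qd-p)y+q(a-1)x-d .
\end{equation}
In particular $x$ and $y$ are not both zero.

We first exclude $p=1$. If $q=1$, then $y>x$, so $y\ge2$ and $d\le2g+1$ by~\eqref{e:gxy}. If $q=2$ and $y\ge1$, then $d\le4g-1$. If $q=2$ and $y=0$, then $4g-2=(d-2)x-d$, so $x\ge2$ and $d\le4g+2$. Each case contradicts $d>12g$. Thus $p\ge2$ and $q>2p$.

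Next we show that $p\le2g+1$. By~\eqref{e:xy}, $x\le2gqm/d$ and $y\le2gpm/d$, and therefore
\[
pqm-d\le2g(p^2+q^2)m/d<pqm/2 .
\]
So $m/d<2/(pq)$, whence $x<4g/p$ and $y<4g/q$. If $p>2g+1$, this forces $(x,y)=(1,0)$. Then~\eqref{e:xy} gives $n=d/q=pm-1$, that is $2g=(p-1)m$, a contradiction.

If $y\ge1$, then~\eqref{e:gxy} gives $(q-1)d\le pq(2g-1)+p$. If $y=0$, then $qa=pd$ and $x\ge1$, and it gives $(p-1)d\le pq(2g-1)+q$. In both cases
\[
d\le\frac qp\left((2g-1)p+2g+\frac{2g}{p-1}\right),\qquad\text{where}\quad\frac qp=\frac{3+\sqrt{5-4/p^2}}2 .
\]
Both factors are non-decreasing functions of the integer $p\ge2$, and at $p=2g+1$ their product is $T(g)$.
\end{proof}

\begin{proof}[The case $a+b>3d$]
We may assume that $d>96g$. Theorem~\ref{t:main}(2) gives $R(3d+1)\ge10$. If $b<7a$, the elements of the semigroup below $a+b$ are among $0,a,\dots,7a,b$, and so $a+b\le3d$. Thus $b>7a$. The same nine numbers now include all the elements below $8a$, so $a\le3d/8$.

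As in~\cite{Or,BHL}, we apply the logarithmic Bogomolov--Miyaoka--Yau inequality. We use the following form~\cite[Theorem 0.1]{La}: if $(X,B)$ is a log canonical projective surface with $B$ reduced, $X\setminus B$ smooth and $K_X+B$ effective, then $(K_X+B)^2\le3\chi(X\setminus B)$.

Let $X$ be the weighted blowup of the cusp with weights $(a,b)$. Its exceptional curve has $E^2=-1/(ab)$. Let $B$ be the sum of $E$ and the strict transform of $C$, which meets $E$ transversely at a smooth point of $X$. The pair is log canonical, and $\chi(X\setminus B)=2g+1$. On the embedded resolution the adjoint system of the strict transform has $g\ge1$ sections, so $K_X+B$ is effective. From $K_X+B\equiv(d-3)H+(a+b-ab)E$ and~\eqref{e:nm} we get $(K_X+B)^2=2g+6-m-b/a-a/b$. Therefore
\begin{equation}\label{e:bmy}
a+b-\frac ba\le3d+4g-3+\frac17 .
\end{equation}

Put $Q=d^2-2g+2$. Then $d^2/2<Q\le d^2$, and $Q\le ab$ by~\eqref{e:nm}. So the left side of~\eqref{e:bmy} is at least $f(a)$, where $f(t)=t+Q(t-1)/t^2$. We have $f(2)\ge f(3)$, as $Q\ge36$. On $[3,3d/8]$ we have $f'(t)\le1-Q/(3t^2)<0$. Hence
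\[
f(a)\ge f(3d/8)\ge\frac{73d}{24}-\frac{16(g-1)}{3d}-\frac{64}9\ge\frac{73d}{24}-\frac1{18}-\frac{64}9 .
\]
Substituting in~\eqref{e:bmy} yields $d<96g+104$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
If $m=0$, then $d^2-3ad+a^2=2g-1>0$. As $d>a$, this means that $d>\phi^2a$, and Theorem~\ref{t:exist} provides the curve. The rest follows from Theorems~\ref{t:exist} and~\ref{t:degree}, since $T(g)>109g>96g+103$ for $g\ge10$.
\end{proof}

\section{Examples and applications}\label{s:ex}

The first two examples complete the proof of Theorem~\ref{t:degree}.

\begin{ex}\label{x:quadratic}
Let $k>1$ be coprime to $30$. Put $p=F_k$ and $q=F_{k+2}$, so that $p$ is coprime to $10$, and set
\[
a=p(p-1),\qquad d=q(p-1),\qquad b=3d-1-a .
\]
Then $m=1$ and $pd=qa$, and~\eqref{e:xy} gives $qd-pb=1$ and $n=p-1$. Hence (iii) holds, $2g=p-1$ and $d=T(g)$. The equation $qd-pb=1$ shows that $b$ is coprime to $p-1$. Also $b\equiv-(3q+1)\pmod p$ and $p\mid q^2+1$. So a common divisor of $b$ and $p$ divides $9(q^2+1)-(3q+1)(3q-1)=10$, and therefore $\gcd(a,b)=1$. By Theorem~\ref{t:exist} the curve exists. The first of these is a $(156,1067)$-unicuspidal curve of genus $6$ and degree $408$.
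\end{ex}

\begin{ex}\label{x:linear}
Let $a\ge3$, $b=9a+1$ and $d=3a+1$, so that $g=3a$ and $a+b>3d$. Take a smooth cubic $G=\{f=0\}$, a point $P\in G$, and local coordinates $x,y$ at $P$ with $y=f$. For $0\le i\le a$, let $\cI_i$ be the ideal sheaf that is trivial away from $P$ and is generated at $P$ by the monomials $x^uy^t$ with $ua+tb\ge ib$. For $i\ge1$ we have $\lceil ib/a\rceil=9i+1$, which gives exact sequences
\[
0\to\cI_{i-1}(3i-2)\xrightarrow{\ f\ }\cI_i(3i+1)\to\cO_G(3i+1)\big(-(9i+1)P\big)\to0 .
\]
The last term has degree $2$, so it is globally generated and has $H^1=0$. By induction $H^1(\cI_i(3i+1))=0$ for all $i$, and the sequences are exact on global sections.

It follows that $|\cI_a(d)|$ has no base point on $G\setminus\{P\}$, and that $x^b$ occurs in some member. The system contains $f^a$ times any linear form. So it has no base point off $G$, and $y^a$ occurs in some member. The general member is then smooth away from $P$. At $P$ its terms of lowest weight are nonzero multiples of $y^a$ and $x^b$. It is thus an $(a,b)$-unicuspidal curve of degree $g+1$.
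\end{ex}

The last two examples compare Theorem~\ref{t:main} with earlier results.

\begin{ex}\label{x:nested}
Take $d=21$, $g=1$, and two cusps of types $(8,25)$ and $(6,43)$. Direct computation gives $R(21j-1)=\Delta_j$ for $j=1,\dots,9$, while $R(21j+1)-\Delta_j$ equals $0,1,0,1,1,1,0,1,1$ in turn. The cases $j\le0$ of~\eqref{e:old} are immediate, and the cases $j\ge10$ follow from the symmetry of the semigroups. So all the inequalities~\eqref{e:old} hold.

For $j=9$, Theorem~\ref{t:main} requires $v_0\ge v_1$ with $|v_0-v_1|=2$ and $w(v_0),w(v_1)\le-78$. The contribution of the first cusp to $w$ has minimum $-36$, attained only at multiples of $8$. That of the second has minimum $-42$, attained only at multiples of $6$. Hence no such vectors exist, and the configuration is excluded.
\end{ex}

\begin{ex}\label{x:double}
Let $C$ be irreducible, with cusps and with $\nu$ two-branch double points of total delta invariant $\kappa$. Let $R$ be the infimum convolution for the cusps alone. The upper bound of~\cite{BLZ1} states that for each $0\le k\le g$ there is $0\le i\le\kappa-\nu$ with
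\begin{equation}\label{e:blz}
R(jd+1-\nu-2k-2i)+i+k\le\Delta_j+g .
\end{equation}

To deduce this, let $y_l$ be the part of $v_l$ at the double points. Let $t_l$ be the element of $\{0,2,\dots,2\kappa\}$ nearest to $|y_l|$, with ties rounded down. Since $h(y)\ge\max(0,|y|/2,|y|-\kappa)$, we have $2h(y_l)-|y_l|\ge\big||y_l|-t_l\big|$. The function $2R(t)-t$ is $1$-Lipschitz, so $X_l=|v_l|-t_l$ satisfies
\[
2R(X_l)-X_l\le w(v_l)\le2(\Delta_j+g)+\nu-jd-1 .
\]
Because the $v_l$ are nested, $X_l-X_{l+1}\in\{0,2\}$. Moreover $X_{k+\nu}\le jd+1-\nu-2k$ and $X_k\ge jd+1+\nu-2k-2\kappa$. So some $X_l$ equals $jd+1-\nu-2k-2i$ with $0\le i\le\kappa-\nu$, which proves~\eqref{e:blz}.

The lower bound of~\cite{BLZ1} is $R(jd+1-2k)+k\ge\Delta_j$ for $0\le k\le g+\kappa$. It follows from Theorem~\ref{t:main}(2), on placing at the double points a vector $y$ with $|y|=2h(y)=2\max(0,k-g)$.
\end{ex}

\end{document}
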